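\documentclass[prd,eqsecnum,onecolumn,amsmath,amsfonts,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Bounds on Baryon-Number-Violating Operators of Arbitrary Order
in a Model with Large Extra Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

In models with fermions localized in extra dimensions, proton decay is suppressed by separating quarks from leptons. Estimates for selected six- and eight-fermion operators have suggested that this also suppresses other baryon-number-violating decays to leptons. We determine what the proton decay limits imply for operators with any number of leptons and first-generation quarks, at all allowed wavefunction positions. If the dimension-6 overlap factors are at most $e^{-\sigma}$, then every operator outside three explicit families has an overlap factor at most $e^{-2\sigma/3}$, and the constant $2/3$ is optimal. We find the largest overlap exactly in two of the families and bound it in the third. These results prove the suppression of the modes studied previously, but show that it is not general. Exactly two classes of dimension-9 six-fermion operators with leptons can be less suppressed than the operators for $n-\bar n$ oscillations. One of them mediates $p\to\pi^-e^+\mu^+\bar\nu$, and its coefficient can exceed the largest $n-\bar n$ coefficient by a factor of 300 while all dimension-6 limits are satisfied.

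\end{abstract}

\maketitle

% =====================================================================

\section{Introduction}
\label{intro}

Baryon number violation (BNV) is needed to generate the baryon asymmetry of the universe \cite{sakharov} and occurs in many extensions of the Standard Model (SM). The lowest-dimensional BNV operators contain four fermions, have dimension 6, and cause nucleon decay \cite{weinberg}. Six-quark operators of dimension 9 cause $n-\bar n$ oscillations. Neither process has been seen; Super-Kamiokande finds $(\tau/B)_{p\to e^+\pi^0}>2.4\times10^{34}$ yr \cite{skp} and $\tau_{n\bar n}>4.7\times10^8$ s \cite{sknn}.

Operator dimension is a poor guide to these rates if the SM fermions are localized at different points in extra dimensions \cite{as,ms}. Each operator then carries an overlap factor $e^{-S}$ that depends on its field content. Nussinov and Shrock showed that $n-\bar n$ oscillations can be near their experimental limit in such a model even when proton decay is negligible \cite{ns}.

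Girmohanta and Shrock asked whether other BNV processes mediated by $k$-fermion operators with $k>4$ could be similarly unsuppressed \cite{gs}. They examined thirteen six-fermion classes for nucleon decays to three leptons and nineteen eight-fermion classes for dinucleon decays to two leptons. Taking all quark-lepton distances to be large, they found these decays to be strongly suppressed. They traced this to the quark-lepton separation required by proton stability. The analysis was later extended to a left-right-symmetric model, with the same conclusion \cite{gslrs,glrs}.

Those studies cover a finite list of operators and part of the allowed parameter space. Here we treat every $k$, every $\Delta B\ne0$ and $\Delta L$, and every number of extra dimensions. We assume only the $u$ and $d$ quark masses and the limits on the dimension-6 operators, which take the form $S\ge\sigma$. Our results are the following.

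\begin{enumerate}

\item Every BNV operator with leptons has $S\ge2\sigma/3$, unless it belongs to one of three families. The constant $2/3$ cannot be increased.

\item For two of these families we obtain the exact minimum of $S$ for all $k$. For the third we give a lower bound for all $k$, and the exact minimum for the class that appears in \cite{gs}.

\item The question raised in \cite{gs} has an affirmative answer. For $44\le\sigma\le57$, exactly two classes of dimension-9 six-fermion operators with leptons can have a smaller exponent than every $n-\bar n$ operator. They mediate the $\Delta L=-3$ decay
\beq
p\to\pi^-e^+\mu^+\bar\nu_s
\label{pmode}
\eeq
and the $\Delta L=1$ decay
\beq
n\to\pi^+\ell^-\nu\,\bar\nu_s \ ,
\label{nmode}
\eeq
where $\nu_s$ is a light electroweak-singlet neutrino, as in \cite{gs}.

\item Operators for the decay of $j$ nucleons to $j$ antileptons obey a bound that grows linearly with $j$. In particular, eighteen of the nineteen dinucleon classes of \cite{gs} have $S\ge2\sigma$.

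\end{enumerate}

Much is now known about higher-dimensional BNV operators in four dimensions. This includes operator bases \cite{dim7,nusmeft,heeckle}, $\Delta L=-3$ decays \cite{fhs}, rates for trilepton and dinucleon modes \cite{lmz,hema}, and the chiral matching of spin-3/2 and isospin-3/2 quark operators \cite{lmw,ma}. We do not claim that the operators below are new. Our contribution is the set of bounds that the extra-dimensional geometry places on their coefficients.

Sections \ref{framework} and \ref{constraints} set out the model and its constraints. The general bound is derived in Sec.~\ref{general}, and the three families are treated in Sec.~\ref{unlinked}. Sections \ref{six}--\ref{seven} apply the results to nucleon and multinucleon decays, and Sec.~\ref{conclusions} concludes. Two appendices contain the extremal configurations and a phase space integral.

% =====================================================================

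\section{Theoretical Framework}
\label{framework}

We use the model of \cite{as,ms} with the conventions of \cite{gs}. There are $n$ extra coordinates $y$, and we set $\eta=\mu y$, where $\mu^{-1}$ is the localization length. Each component of $\eta$ ranges over an interval of length about 30, which is replaced by the real line in overlap integrals. A fermion $f$ has the profile
\beq
\chi_f=A\,e^{-\|\eta-\eta_f\|^2} \ , \qquad A=(2/\pi)^{n/4}\mu^{n/2} \ .
\eeq
We write $Q,u,d$ for the first-generation quark fields $Q_L,u_R,d_R$. The symbols $L,\ell,\nu$ denote a lepton doublet, a charged singlet, and a singlet neutrino of any flavor.

The {\it content} $X$ of an operator is the list of its $k$ fermion fields, with multiplicity. A field and its conjugate have the same profile and are not distinguished in $X$. A power such as $\ell^2$ may involve different flavors at different positions. Gaussian integration over $y$ gives the factor $e^{-S(X)}$, where
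\beq
S(X)=\min_{x\in{\mathbb R}^n}\sum_{f\in X}\|x-\eta_f\|^2
=\frac1k\sum_{i<j}\|\eta_{f_i}-\eta_{f_j}\|^2 \ .
\label{sdef}
\eeq
The minimum is reached at the centroid $g_X$ of the $k$ centers. A purely fermionic operator has the four-dimensional coefficient \cite{gs}
\beq
c=\frac{\bar\kappa}{M^{(3k-8)/2}}\Big(\frac{\mu}{M}\Big)^{(k-2)n/2}
\bigg(\frac{2^{k/4}}{\pi^{(k-2)/4}k^{1/2}}\bigg)^n e^{-S(X)} \ ,
\label{coef}
\eeq
where $M$ is the BNV scale. In numerical comparisons we use a common $M$ and set $\bar\kappa=1$. The Higgs and gauge zero modes are flat, so inserting them, or four-dimensional derivatives, changes the prefactor but not $S$. Bounds on $S(X)$ therefore apply at any operator dimension. As in \cite{gs}, we work with tree-level overlaps of zero modes.

We need two elementary properties of $S$. The minimum of a sum is at least the sum of the minima, so
\beq
S(XY)\ge S(X)+S(Y) \ .
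\label{super}
\eeq
Also, $\sum_{f\in X}\|x-\eta_f\|^2=S(X)+k\|x-g_X\|^2$. Adding one field $f$ and minimizing over $x$ gives
\beq
S(Xf)=S(X)+\frac{k}{k+1}\,\|\eta_f-g_X\|^2 \ .
\label{add}
\eeq

% =====================================================================

\section{Constraints from Limits on Nucleon Decays and $n-\bar n$ Oscillations}
\label{constraints}

We choose the origin so that $\eta_Q=0$. With unit Yukawa couplings in $4+n$ dimensions, the quark masses fix \cite{gs}
\beq
\|\eta_u\|=a=4.75 \ , \qquad \|\eta_d\|=b=4.60 \ .
\label{ab}
\eeq
The angle between $\eta_u$ and $\eta_d$ is free. The dimension-6 BNV operators have six contents. Barring cancellations, the nucleon decay limits require, for each lepton flavor,
\begin{align}
S(Q^3L),\quad S(Q^2u\ell),\quad S(Q^2d\nu)\ &\ge\ \sigma \ , \label{conA}\\
S(QudL),\quad S(u^2d\ell),\quad S(ud^2\nu)\ &\ge\ \sigma \ . \label{conB}
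\end{align}
We call a set of positions {\it allowed} if it satisfies (\ref{ab})--(\ref{conB}), and write $S_{\min}(X)$ for the minimum of $S(X)$ over allowed positions. We do not impose the simplifying condition of \cite{gs} that every quark-lepton distance exceed $\sqrt\sigma$. As noted there, that condition is not necessary.

The estimate of $\sigma$ in \cite{gs}, from the bound $(\tau/B)_{p\to e^+\pi^0}>1.6\times10^{34}$ yr, is
\beq
\sigma=48-\frac n2\ln\pi-2\ln\Big(\frac{M}{100\ {\rm TeV}}\Big)-n\ln\Big(\frac M\mu\Big) \ .
\label{sigma}
\eeq
Our illustrative parameters are
\beq
n=2 \ , \qquad \mu=3\times10^3\ {\rm TeV} \ , \qquad M=50\ {\rm TeV} \ ,
\label{bench}
\eeq
for which $\sigma=56.4$. The newer limit \cite{skp} adds 0.2, while the limits from neutrino modes give a value smaller by about 2 \cite{gs}. We therefore use $\sigma=54$ when quoting lower bounds and $\sigma=57$ when exhibiting allowed positions. For these $n$ and $\mu$, the range $44\le\sigma\le57$ covers $M$ from about 44 TeV to $10^3$ TeV.

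The $n-\bar n$ operators have contents $u^2d^4$, $Q^2ud^3$, and $Q^4d^2$ \cite{ns}. Let $S_{n\bar n}$ be the smallest of their exponents. Then
\beq
S_{n\bar n}\le S(Q^4d^2)=\frac43b^2=28.21 \ .
\label{snn}
\eeq
Equality holds when $\eta_u$ and $\eta_d$ are antiparallel, since the other two exponents are then 116.6 and 72.4. In this case the bound $M>44$ TeV of \cite{gs}, which scales as $\tau_{n\bar n}^{1/9}$, becomes $M>47$ TeV with the limit of \cite{sknn}. The parameters (\ref{bench}) satisfy it.

% =====================================================================

\section{A General Bound for $k$-Fermion Operators}
\label{general}

We call each of the five contents
\beq
QL \ , \qquad Qu\ell \ , \qquad ud\ell \ , \qquad Qd\nu \ , \qquad ud\nu
\label{links}
\eeq
a {\it link}, and say that $X$ is {\it linked} if it contains one. We first show that each link has $S\ge2\sigma/3$.

For the first link, Eq.~(\ref{sdef}) gives
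\beq
S(QL)=\frac12\|\eta_L\|^2=\frac23S(Q^3L)\ge\frac23\sigma \ .
\label{ql}
\eeq
Each of the other links $Y$ becomes one of the contents in (\ref{conA}) or (\ref{conB}) when one of its quarks $f$ is repeated. In the order listed, $f=Q,u,Q,d$. Let $z_1,z_2,z_3$ be the three centers measured from $g_Y$, with $z_1$ that of $f$. They sum to zero, so
\[
\|z_1\|^2=\|z_2+z_3\|^2\le2\|z_2\|^2+2\|z_3\|^2 \ .
\]
Hence $S(Y)=\sum_i\|z_i\|^2\ge\frac32\|z_1\|^2$. Equation (\ref{add}) now gives
\beq
\sigma\le S(Yf)=S(Y)+\frac34\|z_1\|^2\le\frac32S(Y) \ ,
\eeq
as required.

Combining this with (\ref{super}), we obtain the general bound. {\it If $X$ contains $r$ of the dimension-6 contents and $s$ links, all disjoint, then for every $k$, every $n$, and all allowed positions,}
\beq
S(X)\ \ge\ \Big(r+\frac23\,s\Big)\sigma \ .
\label{main}
\eeq
Only the constraints on lepton flavors that occur in $X$ have been used.

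The constant $2/3$ cannot be increased. Take $\sigma=3b^2$, $\eta_u$ antiparallel to $\eta_d$, and $\eta_L=2\eta_d$. Then $S(Q^3L)=\sigma$, and these positions are allowed by Appendix \ref{attain}. The dimension-7 operator $\bar LQdDd$ \cite{dim7} has $S(Qd^2L)=2b^2=2\sigma/3$. At $\sigma=57$ the same arrangement with $\|\eta_L\|^2=4\sigma/3$ gives $S(Qd^2L)=38.06$, against the bound 38.

Equation (\ref{main}) covers all thirteen six-fermion classes of \cite{gs}. Eleven of them contain a dimension-6 content and so have $S\ge\sigma$. The remaining two satisfy
\beq
S(Q^2L^2u\nu)\ge\frac43\sigma \ , \qquad S(QLu^2\ell\nu)\ge\frac23\sigma \ .
\eeq
In the left-right-symmetric model, the argument for (\ref{ql}) applies to both $Q_LL_L$ and $Q_RL_R$. Each of the seven six-fermion classes of \cite{glrs} contains one of these pairs, and so has $S\ge2\sigma/3$.

A weaker bound on linked operators holds for non-Gaussian profiles, such as those of \cite{gp}. Suppose only that $0\le\chi_f\le A$ on a compact space of volume $V$, and let $I$ denote the integral of a product of profiles. Pointwise, we have
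\[
\chi_Q\chi_L\le A^{2/3}(\chi_Q^3\chi_L)^{1/3} \ , \qquad
\chi_f\chi_{f'}\chi_{f''}\le A\,(\chi_f^2\chi_{f'}\chi_{f''})^{1/2} \ .
\]
H\"older's inequality then gives $I(X)\le A^{k-4/p}V^{1-1/p}I_4^{1/p}$. Here $I_4$ is the overlap of the corresponding dimension-6 operator, with $p=3$ for the link $QL$ and $p=2$ for the others.

% =====================================================================

\section{Minimum Exponents for Unlinked Operators}
\label{unlinked}

Consider a content with $N_q\ge1$ quark fields and $N_l\ge1$ lepton fields. If all of $Q,u,d$ occur, any lepton completes a link. If two of them occur, just one type of lepton fails to do so. The unlinked contents thus form three families:
\begin{enumerate}
\item[(A)] a single quark species, either $u$ or $d$ with any leptons, or $Q$ with $\ell$ and $\nu$ only;
\item[(B)] $Q^\alpha d^\beta\ell^\gamma$ and $Q^\alpha u^\beta\nu^\gamma$;
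\item[(C)] $u^\alpha d^\beta L^\gamma$.
\end{enumerate}
In the rest of this section we take $44\le\sigma\le100$.

By Eq.~(\ref{add}), the constraints (\ref{conA}) say that each lepton lies outside a ball:
\beq
\|\eta_L\|\ge R_L \ , \qquad \|\eta_\ell-\tfrac13\eta_u\|\ge R_\ell \ , \qquad
\|\eta_\nu-\tfrac13\eta_d\|\ge R_\nu \ ,
\label{balls}
\eeq
where
\beq
R_L^2=\frac43\sigma \ , \qquad R_\ell^2=\frac43\Big(\sigma-\frac23a^2\Big) \ , \qquad
R_\nu^2=\frac43\Big(\sigma-\frac23b^2\Big) \ .
\eeq
The triangle inequality gives $\|\eta_q-\eta_l\|\ge\delta_{ql}$ for each quark $q$ and lepton $l$, with the $\delta_{ql}$ listed in Table \ref{dtable}. All nine are positive for $\sigma\ge44$. At $\sigma=57$, four of them are near 4 and two are near 1.3, although $\sqrt\sigma=7.5$.

\begin{table}
\caption{Lower bounds $\delta_{ql}$ on quark-lepton distances. Values for $\sigma=57$ are in parentheses.}
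\begin{center}
\begin{tabular}{|c|c|c|c|} \hline\hline
 & $L$ & $\ell$ & $\nu$ \\ \hline
$Q$ & $R_L$ \ (8.718) & $R_\ell-a/3$ \ (5.896) & $R_\nu-b/3$ \ (6.029) \\
$u$ & $R_L-a$ \ (3.968) & $R_\ell-2a/3$ \ (4.313) & $R_\nu-a-b/3$ \ (1.279) \\
$d$ & $R_L-b$ \ (4.118) & $R_\ell-b-a/3$ \ (1.296) & $R_\nu-2b/3$ \ (4.496) \\
\hline\hline
\end{tabular}
\end{center}
\label{dtable}
\end{table}

For family (A), let $t=\|x-\eta_q\|$ in Eq.~(\ref{sdef}). Then $\|x-\eta_l\|\ge(\delta_{ql}-t)_+$, where $w_+=\max(w,0)$. Equality holds for all the leptons at once if $x$ and the leptons lie on one ray from $\eta_q$, with lepton $l$ at distance $\max(\delta_{ql},t)$. Appendix \ref{attain} shows that such positions are allowed for a suitable ray. Therefore
\beq
S_{\min}(q^{N_q}l_1\cdots l_{N_l})=\min_{t\ge0}\Big[N_q\,t^2+\sum_{i=1}^{N_l}(\delta_{ql_i}-t)_+^2\Big] \ .
\label{famA}
\eeq

For family (B) we use the pairwise form of (\ref{sdef}). Take $\eta_u$ and $\eta_d$ antiparallel, and put every $\ell$ on their common line, a distance $\delta_{d\ell}$ beyond $d$. These positions are allowed, again by Appendix \ref{attain}. Since $\delta_{Q\ell}=b+\delta_{d\ell}$, every distance in the sum takes its least possible value. The same argument applies to $\nu$ placed beyond $u$. Thus
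\begin{align}
S_{\min}(Q^\alpha d^\beta\ell^\gamma)&=\frac1k\big(\alpha\beta\,b^2+\alpha\gamma\,\delta_{Q\ell}^2+\beta\gamma\,\delta_{d\ell}^2\big) \ , \nonumber\\
S_{\min}(Q^\alpha u^\beta\nu^\gamma)&=\frac1k\big(\alpha\beta\,a^2+\alpha\gamma\,\delta_{Q\nu}^2+\beta\gamma\,\delta_{u\nu}^2\big) \ .
\label{famB}
\end{align}

For family (C), keeping only the quark-lepton pairs in (\ref{sdef}) gives
\beq
S(u^\alpha d^\beta L^\gamma)\ge\frac\gamma k\big(\alpha\,\delta_{uL}^2+\beta\,\delta_{dL}^2\big) \ .
\label{famC}
\eeq
This is not sharp in general, but the dinucleon class $u^3d^3L^2$ can be solved exactly. Define
\beq
m=\tfrac12(\eta_u+\eta_d) \ , \qquad z_0=(a-b)^2 \ , \qquad \zeta=\|\eta_u-\eta_d\|^2-z_0\ge0 \ ,
\eeq
and
\beq
R_0^2=\frac43\Big[\sigma-\frac{a^2+b^2+z_0}{3}\Big] \ , \qquad D=R_0-\frac{a+b}{6} \ ,
\eeq
so that $0<D<R_0$. The six quarks contribute $6\|x-m\|^2+\frac32(z_0+\zeta)$ to the sum in (\ref{sdef}). Since $3\|x-m\|^2+\|x-\eta_L\|^2\ge\frac34\|\eta_L-m\|^2$, we have
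\beq
S(u^3d^3LL')\ge\frac32(z_0+\zeta)+\frac34\|\eta_L-m\|^2+\frac34\|\eta_{L'}-m\|^2 \ .
\label{c9a}
\eeq
By (\ref{add}), the constraint $S(QudL)\ge\sigma$ reads $\|\eta_L-\frac23m\|^2\ge R_0^2-\frac49\zeta$. This implies $\|\eta_L-\frac23m\|\ge R_0-4\zeta/(9R_0)$. With $\|m\|\le(a+b)/2$, it follows that
\[
\|\eta_L-m\|\ge D-\frac{4\zeta}{9R_0} \ .
\]
Using $t^2\ge2Dt-D^2$ and $D<R_0$, we get $\|\eta_L-m\|^2\ge D^2-\frac89\zeta$, and likewise for $L'$. The right side of (\ref{c9a}) is therefore at least $\frac32(z_0+D^2)+\frac16\zeta$.

Equality holds with $\zeta=0$ when $\eta_u$, $\eta_d$, and $\eta_L=\eta_{L'}$ are parallel and $\|\eta_L\|=R_0+(a+b)/3$. This distance exceeds $R_L$, so the positions are allowed. Hence
\beq
S_{\min}(u^3d^3L^2)=\frac32\big[(a-b)^2+D^2\big] \ .
\label{c9}
\eeq

All of the extremal configurations are collinear, so these minima are independent of $n$. Numerical values are collected in Table \ref{stable}.

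\begin{table}
\caption{Exact minimum exponents for the unlinked contents discussed in the text. For comparison, $S_{n\bar n}\le28.2$, and the bound $2\sigma/3$ for linked contents is 36 or 38.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|} \hline\hline
$k$ & content & $S_{\min}$ & $\sigma=54$ & $\sigma=57$ \\ \hline
4 & $d^3\ell$ & $3\delta_{d\ell}^2/4$ & 0.8 & 1.3 \\ \hline
6 & $u^3\ell^2\nu$ & Eq.~(\ref{su}) & 19.6 & 22.3 \\
6 & $d^3L^2\nu$ & Eq.~(\ref{sd}) & 24.1 & 27.1 \\
6 & $Q^2d^3\ell$ & Eq.~(\ref{famB}) & 32.2 & 33.6 \\
6 & $Q^4u\nu$ & Eq.~(\ref{famB}) & 37.3 & 39.5 \\ \hline
8 & $u^3d^3L^2$ & Eq.~(\ref{c9}) & 48.6 & 53.4 \\
8 & $Q^6\ell\nu$ & Eq.~(\ref{famA}) & 48.6 & 53.3 \\
\hline\hline
\end{tabular}
\end{center}
\label{stable}
\end{table}

% =====================================================================

\section{Nucleon Decays Mediated by Six-Fermion Operators: General Operator Analysis}
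\label{six}

We now consider all gauge- and Lorentz-invariant six-fermion BNV operators of dimension 9 that contain a lepton. By Eq.~(\ref{coef}), they have the same prefactor as the $n-\bar n$ operators. The comparison between the two therefore depends only on $S$. In this section $44\le\sigma\le57$, and a bar denotes a conjugate field.

Up to conjugation, color invariance leaves two cases. The operator has either three quarks and three lepton fields, or four quarks, one antiquark, and one lepton field. In both, $N_q$ and $N_l$ are odd. The hypercharges of $Q,u,d,L,\ell,\nu$ are $\frac13,\frac43,-\frac23,-1,-2,0$.

Linked operators have $S\ge2\sigma/3>29>S_{n\bar n}$, so we need only examine the three families. Family (C), and family (A) with $q=Q$, would have an odd number of SU(2)$_L$ doublets. They do not occur.

For family (B), let $p_f$ be the number of fields $f$ minus the number of $\bar f$. With $Q,u,\nu$, the total hypercharge is $1+p_u$. This forces $p_u=-1$ and $p_Q=4$, so the content is $Q^4u\nu$. With $Q,d,\ell$, the quarks have hypercharge $1-p_d$ and the leptons have $\pm2$ or $\pm6$. Since $|p_d|\le4$, we need $p_d=-1$ or $p_d=3$. The first choice gives $Q^4\bar d\,\ell$, which has five left-handed spinors and cannot be a Lorentz scalar. The second gives $d^3Q\bar Q\,\bar\ell$. Because $\delta_{Q\ell}>b$ and $\delta_{Q\nu}>a$, Eq.~(\ref{famB}) yields
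\beq
S(Q^2d^3\ell)>\frac43b^2 \ , \qquad S(Q^4u\nu)>\frac43a^2 \ .
\eeq
Both exceed $S_{n\bar n}$.

There remains family (A) with $q=u$ or $d$. Three identical right-handed quark fields in a color singlet are totally symmetric in their spinor indices, so they carry spin 3/2. Consider first $N_q=5$. The hypercharge of $u^4\bar u$ is 4, which one lepton cannot cancel. For $d^4\bar d$ the lepton must be $\bar\ell$. Every color contraction is then a sum of terms in which three $d$ fields form a singlet. The only other right-handed field is the fourth $d$, which cannot combine with spin 3/2 to give a scalar. This operator therefore vanishes.

For $N_q=3$, the three lepton fields must also carry spin 3/2. They must all be right-handed, so they are chosen from $\ell$, $\nu$, and $\bar L$, with an even number of $\bar L$. The hypercharge 4 of $u^3$ is cancelled only by $\ell\ell'\nu$. The hypercharge $-2$ of $d^3$ is cancelled only by $\bar L\bar L'\nu$. The corresponding operators are
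\begin{align}
{\cal O}_u&=\epsilon_{\alpha\beta\gamma}\,[u_R^{\alpha\,T}C\ell_R]\,[u_R^{\beta\,T}C\ell'_R]\,[u_R^{\gamma\,T}C\nu_{s,R}] \ , \qquad \ell\ne\ell' \ , \label{ou}\\
{\cal O}_d&=\epsilon_{\alpha\beta\gamma}\,\epsilon^{ij}\,[\bar L_i\,d_R^\alpha]\,[\bar L'_j\,d_R^\beta]\,[d_R^{\gamma\,T}C\nu_{s,R}] \ . \label{od}
\end{align}
Both are nonzero. The lepton pair can be symmetric in spin because it is antisymmetric in flavor in ${\cal O}_u$, and in weak isospin in ${\cal O}_d$. They mediate the decays (\ref{pmode}) and (\ref{nmode}). Their quark parts, $uuu$ and $ddd$, require a charged meson in the final state, so they lie outside the purely leptonic modes considered in \cite{gs}.

We evaluate their minima with Eq.~(\ref{famA}). For ${\cal O}_u$, the quark and charged-lepton terms are minimized at $t=\frac25\delta_{u\ell}$. The neutrino term vanishes there, because $\delta_{u\nu}-\frac25\delta_{u\ell}$ increases with $\sigma$ and is still negative at $\sigma=57$. For ${\cal O}_d$, the minimum is at $t=(2\delta_{dL}+\delta_{d\nu})/6$, which is smaller than both distances. Thus
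\begin{align}
S_{\min}(u^3\ell^2\nu)&=\frac65\Big(R_\ell-\frac23a\Big)^2 \ , \label{su}\\
S_{\min}(d^3L^2\nu)&=2\delta_{dL}^2+\delta_{d\nu}^2-\frac16(2\delta_{dL}+\delta_{d\nu})^2 \ . \label{sd}
\end{align}
These increase with $\sigma$ and equal 22.3 and 27.1 at $\sigma=57$. They are attained with $\eta_u$ and $\eta_d$ antiparallel, where $S_{n\bar n}=28.2$.

This completes the classification. {\it For $44\le\sigma\le57$, a dimension-9 six-fermion BNV operator with leptons and first-generation quarks can have $S<S_{n\bar n}$ at allowed positions if and only if it is of type ${\cal O}_u$ or ${\cal O}_d$.}

To indicate the size of the rates in the other classes, we use the dimensional estimate of \cite{gs},
\beq
\frac{\Gamma_{(k)}}{\Gamma_{(4)}}\sim
\Big(\frac{\Lambda_{QCD}}{M}\Big)^{3(k-4)}\Big(\frac\mu M\Big)^{(k-4)n}
\bigg[\frac4k\Big(\frac2\pi\Big)^{(k-4)/2}\bigg]^n e^{-2(S_{(k)}-S_{(4)})} \ ,
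\label{ratio}
\eeq
with $\Lambda_{QCD}=0.25$ GeV. For the parameters (\ref{bench}), the factor in front of the exponential is $e^{-58.6}$ for $k=6$ and $e^{-116.9}$ for $k=8$. The normalization is $\Gamma_{(4)}^{-1}=1.6\times10^{34}$ yr at $S_{(4)}=56.4$. With $\sigma=54$, every linked six-fermion operator then gives a partial lifetime of order $10^{42}$ yr or longer, at all allowed positions. Twelve of the thirteen classes of \cite{gs} give more than $10^{57}$ yr, and the two contents in family (B) give more than $10^{38}$ yr.

% =====================================================================

\section{$p\to\pi^-e^+\mu^+\bar\nu_s$ Decay}
\label{example}

The result for ${\cal O}_u$ can be checked directly on an example. Place the centers on a line, at
\beq
\eta_d=-4.60 \ , \quad \eta_Q=0 \ , \quad \eta_u=4.75 \ , \quad \eta_\nu=6.48 \ , \quad
\eta_{e_R}=\eta_{\mu_R}=9.07 \ , \quad \eta_{L_\mu}=12.93 \ , \quad \eta_{L_e}=14.13 \ ,
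\label{point}
\eeq
with the other leptons at any allowed positions. These points fit within the compact space. The doublet-singlet distances 5.06 and 3.86 reproduce $m_e$ and $m_\mu$ for unit diagonal Yukawa couplings \cite{gms}.

Any content with a $d$ and one of these leptons has $S\ge\frac12(11.08)^2=61.4$, by (\ref{super}). The two dimension-6 contents without a $d$ have $S(Q^3L)>125$ and $S(Q^2u\ell)=57.08$. The positions are therefore allowed with $\sigma=57$. On the other hand,
\beq
S(u^3e\mu\nu)=2(4.32)^2+(1.73)^2-\frac16(10.37)^2=22.39 \ .
\eeq
The coefficient $c_u$ of ${\cal O}_u$ exceeds the largest $n-\bar n$ coefficient by the factor $e^{5.82}\simeq340$. For the parameters (\ref{bench}), $c_u=(249\ {\rm TeV})^{-5}$.

We next express the rate in terms of hadronic form factors, neglecting lepton masses and QCD running. The hadronic amplitude is the symmetric three-index spinor
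\beq
T_{ABC}=\langle\pi^-|\,\epsilon_{\alpha\beta\gamma}\,u^\alpha_{R,A}u^\beta_{R,B}u^\gamma_{R,C}\,|p\rangle \ .
\eeq
We work in the proton rest frame and quantize spin along the pion momentum ${\bf k}$. For each proton spin state, $T$ has a single independent component, with $J_z=\pm\frac12$. We write its squared norm as $m_pW_\pm^2$. Let $q$ be the total lepton momentum and $q_\pm=q^0\pm|{\bf k}|$. We multiply the lepton integral of Appendix \ref{phase} by the pion measure $|{\bf k}|\,dE_\pi/(4\pi^2)$ and by $1/(2m_p)$, and average over the proton spin. This gives
\beq
\Gamma=\frac{|c_u|^2}{245760\,\pi^5}\int dE_\pi\,|{\bf k}|\,(q^2)^2\,\big(W_+^2q_++W_-^2q_-\big) \ .
\label{rate}
\eeq
For an estimate, take $W_\pm=W$ constant and neglect $m_\pi$. Then $\int dE_\pi|{\bf k}|(q^2)^2q^0=m_p^7/60$, and
\beq
\Gamma^{-1}\simeq\frac{7372800\,\pi^5}{|c_u|^2W^2m_p^7}
\simeq7\times10^{33}\ {\rm yr}\ \Big(\frac{0.1\ {\rm GeV}^2}{W}\Big)^2 \ .
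\label{life}
\eeq

We know of no lattice calculation of $W$. The dimension-6 form factors are of order 0.1 GeV$^2$. The chiral dimensional analysis of spin-3/2 operators in \cite{lmw} suggests the smaller value $W\sim m_p|{\bf k}|/(4\pi)\sim0.015$ GeV$^2$. Allowing for the pion and muon masses, the partial lifetime at the point (\ref{point}) is roughly $10^{34}$--$10^{36}$ yr. The lower end of this range is comparable to the limit on $p\to e^+\pi^0$. We are not aware of a dedicated search for this mode, and inclusive limits are much weaker \cite{ht}.

This example shows what the dimension-6 and $n-\bar n$ limits permit. A complete model could restrict it further in two ways.

First, neutrino masses are not fitted, here or in \cite{gs}. The singlet lies fairly near a lepton doublet in (\ref{point}), and nearly coincides with one at the minimum for ${\cal O}_d$. A small neutrino Yukawa coupling or a seesaw is therefore needed.

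Second, four-fermion operators of higher dimension may be present. Those of dimension 7 contain three quarks, an antilepton, and one Higgs field or derivative \cite{dim7}. By hypercharge, the only such content without a $d$ is $Q^3\nu$, so all the others have $S>61$ at the point (\ref{point}). The content $Q^3\nu$ has $S=31.5$ there, which would be excluded if its $\bar\kappa$ were of order 1. Moving $\eta_\nu$ to 8.72 raises this exponent above 57 and gives $S(u^3e\mu\nu)=26.6$. Thus $c_u$ can exceed the $n-\bar n$ coefficients, by a factor of 5, even if $S\ge57$ is imposed on every dimension-7 operator as well. The lifetime (\ref{life}) is then longer by a factor of $4\times10^3$. We have not imposed limits on four-fermion operators beyond dimension 7.

% =====================================================================

\section{$\Delta B=\Delta L$ Dinucleon and Multinucleon Decays}
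\label{multi}

The leading operators for the decay of $j$ nucleons to $j$ antileptons contain $3j$ quarks and $j$ leptons, with no conjugate fields or Higgs fields. Let $n_f$ be the number of fields of type $f$. Vanishing hypercharge and the field count give
\beq
n_u-n_\ell=n_d-n_\nu\equiv w \ , \qquad n_Q-n_L=2(j-w) \ .
\label{w}
\eeq
The six dimension-6 contents are exactly the products of one of the pairs $QL$, $u\ell$, $d\nu$ with one of the pairs $QQ$, $ud$. There are three cases.

If $0\le w\le j$, we pair each $L$, $\ell$, and $\nu$ with a $Q$, $u$, and $d$, respectively. By (\ref{w}), what remains is $w$ pairs $ud$ and $j-w$ pairs $QQ$. The content therefore splits into $j$ dimension-6 contents.

If $w>j$, set $h=w-j$. Then $j\ge n_L\ge2h$, so $n_u,n_d\ge w\ge3h$. We can thus remove $h$ copies of $u^3d^3L^2$. The remainder has $w'=j'=j-2h$ and falls under the first case.

If $w<0$, set $h=-w$. Then $n_\ell,n_\nu\ge h$, so $j\ge2h$ and $n_Q\ge2(j+h)\ge6h$. We can thus remove $h$ copies of $Q^6\ell\nu$. The remainder has $w'=0$ and again falls under the first case.

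Equation (\ref{super}) now gives, for every $j$ and all allowed positions,
\beq
S\ \ge\ (j-2h)\,\sigma+h\,S_* \ , \qquad h=\max(0,\,w-j,\,-w)\le\frac j2 \ ,
\label{tower}
\eeq
where $S_*$ is the smaller of $S_{\min}(u^3d^3L^2)$ and $S_{\min}(Q^6\ell\nu)$. From Table \ref{stable}, $S_*=48.6$ at $\sigma=54$.

For $j=2$, the only one of the nineteen classes of \cite{gs} with $h\ne0$ is $u^3d^3L^2$. Its minimum (\ref{c9}) is below $\sigma$ at the values in Table \ref{stable}. The other eighteen have $S\ge2\sigma$, with equality for $Q^6L^2$ when both doublets lie at one point with $S(Q^3L)=\sigma$. The estimate (\ref{ratio}) gives partial lifetimes of at least about $10^{78}$ yr and $10^{129}$ yr in the two cases.

For $j=3$, Eq.~(\ref{tower}) gives $S\ge\min(3\sigma,\sigma+S_*)$. This establishes the suppression that was anticipated in \cite{gs} for decays such as $ppp\to\ell^+\ell'^+\ell''^+$.

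% =====================================================================

\section{$n\to\ell^-\pi^+$ Decays}
\label{seven}

The dimension-7 operator $\bar\ell\,ddDd$ \cite{dim7}, which mediates $n\to\ell^-\pi^+$ \cite{ma}, belongs to family (A). Equation (\ref{famA}) gives
\beq
S_{\min}(d^3\ell)=\frac34\Big(R_\ell-b-\frac a3\Big)^2 \ ,
\eeq
which is only 1.3 at $\sigma=57$. The dimension-6 limits thus leave this operator almost without exponential suppression.

For the parameters (\ref{bench}), its coefficient is $M^{-3}(\mu/\sqrt\pi M)^2e^{-S}\simeq9\times10^{-12}\,e^{-S}$ GeV$^{-3}$. The limit on $n\to\ell^-\pi^+$ restricts the coefficient of the related operator $\bar LQdDd$ to about $(5\times10^9\ {\rm GeV})^{-3}$ \cite{lmw}. If the two hadronic matrix elements are comparable and $\bar\kappa\sim1$, one needs $S(d^3\ell)\gtrsim40$, that is,
\beq
\|\eta_d-\eta_\ell\|\gtrsim7 \qquad {\rm for}\ \ell=e,\ \mu \ .
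\eeq
This condition does not follow from (\ref{conA}) and (\ref{conB}) and has to be imposed separately. The example (\ref{point}) satisfies it.

% =====================================================================

\section{Conclusions}
\label{conclusions}

We have derived the consequences of the dimension-6 nucleon decay limits for BNV operators of arbitrary order in a model with localized fermions. Any operator containing one of the five links (\ref{links}) obeys the bound (\ref{main}), whose constant is optimal. The other operators with leptons fall into three families. We found their minimum exponents exactly in families (A) and (B), and bounded them in family (C). These statements hold for all allowed positions and any number of extra dimensions. The lifetimes that we have quoted depend in addition on hadronic estimates.

Our bounds prove that the trilepton and dilepton decays studied in \cite{gs} are suppressed throughout the allowed region. They also show that proton stability does not enforce comparable suppression for every BNV decay to leptons. The reason is that each dimension-6 limit keeps a lepton away from the centroid of three quarks, and this centroid can be far from $u_R$ or $d_R$. An operator built from only one of these two species can then retain a large overlap.

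Among dimension-9 six-fermion operators, exactly two classes can surpass the $n-\bar n$ operators in this way. They lead to $p\to\pi^-e^+\mu^+\bar\nu_s$ and $n\to\pi^+\ell^-\nu\bar\nu_s$. This motivates a search for the first mode, with its two like-sign leptons of different flavor, and a lattice calculation of its form factors.

% =====================================================================

\appendix

\section{Configurations Attaining the Bounds}
\label{attain}

Here we verify that the extremal positions used in the text are allowed. Leptons that do not occur in the operator can be placed far from the quarks. Let $\hat e$ be a unit vector.

We first relate the constraints (\ref{conB}) to (\ref{conA}). Let $Z$ be one of the pairs $QL$, $u\ell$, $d\nu$, and let $P$ be the sum of its two centers. For four fields, $S=\sum_f\|\eta_f\|^2-\frac14\|\sum_f\eta_f\|^2$. Hence
\beq
S(udZ)-S(QQZ)=a^2+b^2-\frac14\|\eta_u+\eta_d\|^2-\frac12P\cdot(\eta_u+\eta_d) \ .
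\label{diff}
\eeq
Whenever this is nonnegative, (\ref{conB}) follows from (\ref{conA}).

For $q=u$ or $d$, take $\eta_u=a\hat e$ and $\eta_d=-b\hat e$. Use the ray from $\eta_q$ that points away from the origin. The centers $0$, $\eta_u/3$, and $\eta_d/3$ of the balls (\ref{balls}) lie on the same line behind $\eta_q$, at distances $R_l-\delta_{ql}$ from it. A lepton on the ray at distance at least $\delta_{ql}$ therefore satisfies (\ref{conA}). For $\sigma\le100$, all the positions that we use have $\|P\|<30$. Since $\|\eta_u+\eta_d\|=0.15$, the difference (\ref{diff}) exceeds 41, and (\ref{conB}) holds too.

For $q=Q$, only $\ell$ and $\nu$ occur. Take $\eta_u=a\hat e$ and $\eta_d=b\hat e$, and use the ray in the direction $-\hat e$. A lepton at distance at least $\delta_{Ql}$ again satisfies (\ref{conA}). Since $\delta_{Q\ell}>b$ and $\delta_{Q\nu}>a$, we have $P\cdot\hat e<a-b$. The difference (\ref{diff}) then exceeds 21, so (\ref{conB}) holds.

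% =====================================================================

\section{A Phase Space Integral}
\label{phase}

Let $\lambda_i$ be the two-component spinors of three massless leptons with momenta $p_i$ and total momentum $q$. We normalize them so that $\lambda_i\lambda_i^\dagger=\hat p_i$, where $\hat p$ is the Hermitian matrix associated with $p$, with eigenvalues $p^0\pm|{\bf p}|$. We need
\beq
H(T)=\int d\Phi_3\,\big|T_{ABC}\,\lambda_1^A\lambda_2^B\lambda_3^C\big|^2 \ , \qquad
\int d\Phi_3=\frac{q^2}{256\pi^3} \ .
\eeq
A Hermitian form on symmetric tensors is determined by its values on $T=\xi\otimes\xi\otimes\xi$. For such $T$ the integrand is $\prod_i(v\cdot p_i)$, where $v$ is the null vector built from $\xi$.

Define $r_i=v\cdot p_i/v\cdot q$, so that $\sum_ir_i=1$. In the rest frame of $q$, we have $r_i=x_i(1-\cos\theta_i)/2$. Here $x_i=2E_i/\sqrt{q^2}$ has density $2x_i$ on $[0,1]$, and $\cos\theta_i$ is uniform and independent of $x_i$. Hence $\langle r_i^2\rangle=1/6$ and $\langle r_i^3\rangle=1/10$. Newton's identity gives
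\beq
\langle r_1r_2r_3\rangle=\frac16\Big(1-3\sum_i\langle r_i^2\rangle+2\sum_i\langle r_i^3\rangle\Big)=\frac1{60} \ .
\eeq
It follows that
\beq
H(T)=\frac{q^2}{15360\,\pi^3}\;T\,(\hat q\otimes\hat q\otimes\hat q)\,T^\dagger \ .
\eeq
On the two components with $J_z=\pm\frac12$ along ${\bf q}$, the matrix $\hat q^{\otimes3}$ has eigenvalues $q_\pm^2q_\mp=q^2q_\pm$. This is the result used in Eq.~(\ref{rate}).

% =====================================================================

\end{document}
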